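\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\HH}{{\rm HH}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ot}{\otimes}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
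\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\bg}{\mathbf{g}}

\title[Higher brackets for skew group algebras]
{Higher Gerstenhaber brackets and a formality theorem for skew group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The deformations of a polynomial skew group algebra $S(V)\#G$ are controlled by
its Hochschild cohomology, equipped with the Gerstenhaber bracket and an infinite
sequence of higher brackets. When $G$ is trivial, Kontsevich's formality theorem
says that the higher brackets can be taken to be zero. We prove the form of that
theorem which holds for every finite group. The brackets can be chosen so that
the one with $k$ inputs lowers the age of group elements by exactly $k-2$, and
hence the codimension of fixed spaces by exactly $2(k-2)$. The same rule holds
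for all operations of the homotopy Gerstenhaber structure. The proof lets a
Frobenius element of the absolute Galois group act on Hochschild cochains through
braid groups. Its eigenvalues are products of Gauss sums, and ages appear as
their valuations. We end with consequences for formal deformations.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $G$ be a finite group acting linearly on a finite dimensional complex vector
space $V$. The skew group algebra $A=S(V)\#G$ is a smooth noncommutative
substitute for the quotient of affine space by $G$. Among its deformations are
the graded Hecke algebras of Drinfeld~\cite{Drinfeld86} and
Lusztig~\cite{Lusztig} and the symplectic reflection algebras of Etingof and
Ginzburg~\cite{EG}.

All deformations of $A$ are controlled by the differential graded Lie algebra of
Hochschild cochains. On the cohomology $\HH^\bullet(A)$ one sees the Gerstenhaber
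bracket $b_2$, which gives the first obstruction to deforming $A$. The remaining
information is carried by higher brackets $b_3,b_4,\ldots$. Together these form
an $L_\infty$-algebra, called a {\em minimal model} of the Hochschild complex,
which is unique up to a nonlinear change of coordinates. For trivial $G$,
Kontsevich~\cite{Kontsevich} proved that in suitable coordinates every higher
bracket is zero. This formality theorem is the reason that Poisson structures on
affine space can be quantized.

For general $G$, the bracket $b_2$ is well understood. The cohomology is a direct
sum over conjugacy classes of $G$~\cite{Farinati,GK}. Halbout and Tang~\cite{HT}
and Shepler and Witherspoon~\cite{SW} found formulas for $b_2$, and the latter
authors proved that it vanishes on $2$-cocycles supported off the kernel of the
action. Negron and Witherspoon~\cite{NW} expressed $b_2$ through Schouten
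brackets and showed that it respects the grading by $\codim V^g$. An extension of
Kontsevich's theorem to orbifolds was proposed as a problem in~\cite{NPPT}.
Halbout, Oudom, and Tang~\cite{HOT} found evidence for one by quantizing constant
and linear structures. Negron and Schedler~\cite{NS} showed that formality of the
cup product fails on some projective orbifolds and asked about the Lie structure.
One cannot expect all higher brackets to vanish (see Example~\ref{ex}), so part
of the problem is to find the right statement.

In this paper we state and prove such a theorem for every $G$ and $V$. Recall
that if $g$ has eigenvalues $e^{2\pi i r_j}$ on $V$, with $0\leq r_j<1$, then its
{\em age} is $\sum r_j$.

\medskip
\noindent{\bf Theorem~\ref{main}.}
{\em The Hochschild complex of $S(V)\#G$ has a minimal model $(b_k)_{k\geq2}$
with the following property. Suppose $\alpha_1,\ldots,\alpha_k$ are supported on
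the conjugacy classes of $g_1,\ldots,g_k$, and $b_k(\alpha_1,\ldots,\alpha_k)$
has a nonzero component on the class of $g$. Then $g$ is a product of conjugates
of $g_1,\ldots,g_k$, and for every integer $a$ prime to $|G|$,
$$\age(g^a)=\age(g_1^a)+\cdots+\age(g_k^a)-(k-2).$$
In particular, $\codim V^g=\sum_i\codim V^{g_i}-2(k-2)$.}
\medskip

\noindent
For trivial $G$ the rule forces $k=2$, which is Kontsevich's theorem. For $k=2$
it contains the codimension grading of~\cite{NW} and the vanishing theorem
of~\cite{SW}. It also has a geometric reading. If the quotient has a crepant
resolution $Y$ which is derived equivalent to $A$, then Hochschild cochains can
be traded for \v{C}ech cochains of polyvector fields on $Y$, and these carry a
second grading. Most quotients have no crepant resolution. The theorem says that
a second grading exists at the cochain level all the same. On cohomology it is
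the bigrading by age proposed by C\u{a}ld\u{a}raru and Huang~\cite{CH}.

The result extends from the Lie structure to the full homotopy Gerstenhaber
structure, which also records the cup product and its higher operations:

\medskip
\noindent{\bf Theorem~\ref{mainG}.}
{\em For a suitable formality isomorphism of the little discs operad, the
homotopy Gerstenhaber algebra of Hochschild cochains of $S(V)\#G$ has a minimal
model in which every operation with $k$ inputs obeys the same rule.}
\medskip

\noindent
One consequence is that the Maurer--Cartan equation of $A$, a priori an infinite
series, splits into an equation linear in the Poisson bivector and an equation
quadratic in it (Theorem~\ref{MC}). We treat linear actions only, and we do not
compute the higher brackets which the rule allows.

Our method is to construct an automorphism of the Hochschild complex and to grade
by its eigenvalues. This route to formality goes back to Deligne and
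Sullivan~\cite{Sullivan}, and Petersen~\cite{Petersen} applied it to the little
discs operad. The connection between that operad, Galois symmetry, and Hochschild
cochains is due to Tamarkin~\cite{Tamarkin} and Kontsevich~\cite{Motives}. The
Galois group does not act on the usual operations on cochains, so we first
enlarge them to operations indexed by words in free groups. The enlargement is
close to a construction of Schweigert and Woike~\cite{SchW} using the Drinfeld
center. The change of variables by which the Galois group then acts is modeled on
the solution of the Kashiwara--Vergne problem by Alekseev, Enriquez, and
Torossian~\cite{AET}. Its Jacobian is a product of Jacobi sums, as in Ihara's
work~\cite{Ihara86} on the free profinite group of rank two.

The paper is arranged as follows. Section~\ref{prelim} fixes notation and passes
to the Koszul dual of $A$. In Section~\ref{super} we view cochains as functions
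on a finite supergroup, and in Section~\ref{braids} we define the enlarged operad
of operations on them. Section~\ref{galois} completes this operad so that the
Galois group acts on it. In Section~\ref{frob} we lift the action of a Frobenius
element to cochains and compute its eigenvalues. We prove the main theorems in
Section~\ref{higher} and apply them to deformations in Section~\ref{defs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary material}\label{prelim}

Throughout, $G$ is a finite group of order $N$ acting linearly, perhaps with a
kernel, on $V$. We put $A=S(V)\#G$, $W=V^*$, and $c_g=\codim V^g$. Note that
$\age(g)+\age(g^{-1})=c_g$. We fix a prime $\ell$ and identify $\CC$ with
$\overline{\QQ}_\ell$ as abstract fields. Whenever a topology on $\CC$ is needed,
it is the $\ell$-adic one.

\subsection*{Hochschild cohomology and supports}
Let $C^\bullet(B)$ denote the Hochschild cochain complex of an algebra $B$. The
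Gerstenhaber bracket is a signed sum of the partial compositions $f\circ_j f'$,
in which $f'$ is substituted for the $j$-th argument of $f$.

Suppose $B$ is graded by $G$, and let $X\subset G$ be stable under conjugation. A
cochain is {\bf supported on} $X$ if its value on elements of degrees
$h_1,\ldots,h_m$ has all its components in degrees $Xh_1\cdots h_m$. The complex
$C^\bullet(B)$ is the direct sum of the subcomplexes supported on single
conjugacy classes $[g]$. For the algebra $A$ one has~\cite{Farinati,GK}
\begin{equation}\label{HKR}
\HH^d_{[g]}(A)\cong\Bigl(S(V^g)\ot\Wedge^{d-c_g}(V^g)^*\ot
\Wedge^{c_g}((1-g)V)^*\Bigr)^{Z(g)},
\end{equation}
where $Z(g)$ is the centralizer. This is zero unless $\det g=1$, since $g$ itself
lies in $Z(g)$.

A multilinear map {\bf respects supports} if it sends inputs supported on
$X_1,\ldots,X_k$ to an output supported on the product $X_1\cdots X_k$. Composites
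of such maps again respect supports.

\subsection*{Homotopy algebras}
We grade operads homologically, so an operation of degree $r$ lowers cohomological
degree by $r$. Let $\cG$ be the Gerstenhaber operad, generated by a product of
degree $0$ and a bracket of degree $1$. Let $\cL$ be the suboperad generated by
the bracket. Each has a {\bf weight} grading by the number of brackets.

For $\cM=\cL$ or $\cG$, write $\cM^c$ for the Koszul dual cooperad and
$\cM_\infty$ for the minimal resolution. A generator of $\cM_\infty$ of arity $k$
and weight $w$ has degree $k-2+w$. The generator $b_k$ of $\cL_\infty$ has
weight $k-1$ and degree $2k-3$. An $\cM_\infty$-structure on a complex $H$ is a
square zero coderivation of the cofree coalgebra $\cM^c(H)$. We use the standard
facts on $\infty$-morphisms and transfer to cohomology
from~\cite[Ch.~10]{LV}. We also use that homotopic morphisms from $\cM_\infty$
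to an operad $\cO$ give, on any $\cO$-algebra, two structures related by an
$\infty$-isomorphism. Its linear term is the identity, and its other terms are
operations from $\cO$; see~\cite{DP}.

\subsection*{Totalization}
Put $[m]=\{0,\ldots,m\}$. Let $\cO$ be an operad in nonnegatively graded chain
complexes with colors $0,1,2,\ldots$, and suppose that the monotone maps
$[m']\to[m]$ are realized by unary operations. For $n\geq1$ set
$$\Tot\cO(n)=\prod_{m}\ \bigoplus_{m_1,\ldots,m_n}\cO(m_1,\ldots,m_n;m),$$
where an element of degree $r$ is placed in degree $r+\sum m_i-m$ and the product
is taken in each degree. The differential is that of $\cO$ plus the commutator
with the alternating sum of the cofaces. Then $\Tot\cO$ is a differential graded
operad, and it acts on the total complex of any $\cO$-algebra~\cite{BB}. The
filtration by $m$ is complete. Hence a morphism which is a quasi-isomorphism for
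each fixed $m$ induces a quasi-isomorphism of totalizations.

Let $\cT$ be the colored operad in sets whose algebras are nonsymmetric operads
with a unital associative multiplication. Hochschild cochains form a
$\cT$-algebra under partial composition. The Gerstenhaber bracket defines a
morphism $\cL\to\Tot\CC\cT$, by~\cite{GV}. The operad $\Tot\CC\cT$ is
quasi-isomorphic to chains on the little discs operad, and its homology $\cG$ is
generated by the cup product and the bracket~\cite{MS,BB}.

\subsection*{Koszul duality}
Let $E=\Wedge W\#G$, with $W$ in cohomological degree $1$. Each space
$\Hom(E^{\ot m},E)$ is finite dimensional, and $C^\bullet(E)$ will mean their
direct sum, graded by total degree.

\begin{lemma}\label{koszul}
The $\Tot\CC\cT$-algebras $C^\bullet(A)$ and $C^\bullet(E)$ are joined by a chain
of quasi-isomorphisms which preserve supports.
\end{lemma}

\begin{proof}
Work with modules graded by polynomial degree, and with finite sums of
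homogeneous cochains. This does not change $\HH^\bullet(A)$, because $A$ has a
resolution by finitely generated graded projective bimodules. The Koszul complex
$M=S(V)\ot\Wedge V$ is a $G$-equivariant bimodule over $S(V)$ and $\Wedge W$, and
each algebra is the derived endomorphism algebra of $M$ over the other. The same
is then true of the bimodule $M\#G$ over $A$ and $E$.

Form the differential graded category with two objects, with endomorphism
algebras $A$ and $E$, and with morphisms $M\#G$ in one direction only. Keller's
theorem~\cite{Keller} (see also~\cite{Shoikhet}) states that under the condition
just checked, restriction of cochains from this category to either object is a
quasi-isomorphism. Restriction commutes with partial compositions. It preserves
supports because the category is graded by $G$.
\end{proof}

From now on we write $C=C^\bullet(E)$ and identify its cohomology with
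$\HH^\bullet(A)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cochains as functions on a supergroup}\label{super}

Let $\sG$ be the finite supergroup scheme whose points over a supercommutative
algebra $R$ are
$$\sG(R)=(W\ot R_{\rm odd})\rtimes G.$$
It is a disjoint union of copies of the odd vector space $W$, one for each $g$ in
$G$. The algebra $E$ is the algebra of distributions on $\sG$, that is, the dual
of its algebra of functions. We compute with points over supercommutative
algebras, which takes care of signs. All our constructions commute with scaling
of $W$ and so preserve the grading of $E$.

Let $dx$ be the same Berezin measure on each component. Every distribution is
uniquely of the form $\phi(x)\,dx$. For an automorphism $S$ of a superscheme we
let $S^*$ act on distributions as the inverse of pushforward. The Berezin measure
on an odd vector space is invariant under translations, and
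\begin{equation}\label{berezin}
S^*dx=(\det S)^{-1}dx\qquad\text{for linear }S.
\end{equation}

To a Hochschild cochain $\bar f\colon E^{\ot m}\to E$ we attach the $E$-valued
function
$$f(\gamma_0,\ldots,\gamma_m)=\gamma_0\,
\bar f(\gamma_0^{-1}\gamma_1,\ldots,\gamma_{m-1}^{-1}\gamma_m)\,\gamma_m^{-1}$$
on $\sG^{m+1}$. This identifies $m$-cochains with functions satisfying
$f(c\gamma)=cf(\gamma)c^{-1}$ for $c$ in $\sG$. The cofaces omit one argument, so
$C$ is the standard complex for the cohomology of $\sG$ with coefficients in $E$
under conjugation. A cochain is supported on $X$ when its values are
distributions on the components indexed by $X$.

We write $f=\phi(\gamma;x)\,dx$. Equivariance says that this density is unchanged
by the substitution $(\gamma;x)\mapsto(c\gamma;cxc^{-1})$. A point $c$ of the
identity component acts on each component by a translation. Therefore
\begin{equation}\label{invariance}
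\phi(c\gamma;cxc^{-1})=\phi(\gamma;x)
\qquad\text{for $c$ in the identity component.}
\end{equation}

Let $f'=\phi'\,dy$ be an $m'$-cochain. Substituting the definition of $f$ into
that of a partial composition gives
\begin{multline}\label{circle}
(f\circ_jf')(\gamma_0,\ldots,\gamma_m)=\\
\iint\phi(\gamma_0,\ldots,\gamma_{j-1},y\gamma_{j+m'-1},\ldots,y\gamma_m;x)\,dx\
\phi'(\gamma_{j-1},\ldots,\gamma_{j+m'-1};y)\,dy\ xy ,
\end{multline}
where the final $xy$ is a point of $\sG$ regarded as a distribution.

For $\lambda$ in $\CC^\times$, let $P_\lambda$ be the automorphism of the
superscheme $\sG$ which acts on the component of $g$ as multiplication by
$\lambda$ on $W^g$ and as the identity on $(1-g)W$. It commutes with conjugation,
so $P_\lambda^*$ acts on $C$ through the values of cochains. If $\lambda$ is an
integer congruent to $1$ modulo $N$, then $P_\lambda(x)=x^\lambda$.

\begin{lemma}\label{power}
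The map $P_\lambda^*$ acts on $\HH^d_{[g]}(A)$ as the scalar $\lambda^{c_g-d}$.
\end{lemma}

\begin{proof}
This summand is the $Z(g)$-invariant part of the cohomology of the odd vector
group $W$ with coefficients in $\Wedge W^g\ot\Wedge(1-g)W$. The subgroup $W^g$
acts trivially, and its own cohomology is a polynomial ring lying in total degree
$0$. The subgroup $(1-g)W$ acts on the second factor by the regular
representation, whose cohomology is the top exterior power, in degree $c_g$. Thus
classes of degree $d$ have coefficients in $\Wedge^{d-c_g}W^g$. Pushforward by
$P_\lambda$ acts there as $\lambda^{d-c_g}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Braids and operations on cochains}\label{braids}

In formula~(\ref{circle}) the arguments of each cochain are the $\gamma_b$
multiplied by words in the variables of integration. We now allow arbitrary
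words. It is important to describe them using only the structure of the operad of
braids, since that is where the Galois group will act.

\subsection*{Paths}
Let $\cB$ be the operad of parenthesized braids~\cite[Ch.~6]{Fresse}. The objects
of the groupoid $\cB(n)$ are the parenthesized orderings of $\{1,\ldots,n\}$, and
its morphisms are braids joining equal labels. Automorphism groups are pure braid
groups $PB_n$, and operad composition is cabling. The groupoid $\cB(0)$ is a
point, and composing with it erases a strand. The homology operad of $\cB$ in
positive arities is $\cG$. Let $\xi$ be a generator of $PB_2$.

Fix an object $p$ of $\cB(n)$ and adjoin a new label $*$. Put
$p_\infty=(*\,p)$, and let $p_i$ be obtained from $p$ by replacing $i$ with
$(*\,i)$. Consider the morphisms among these objects which become the identity of
$p$ when $*$ is erased. They form the fundamental groupoid of a disc with $n$
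holes, with a base point on each boundary circle. Let $F_p$ be the group of such
automorphisms of $p_\infty$, and $T_{p,i}$ the $F_p$-torsor of such morphisms
$p_i\to p_\infty$. Operad composition with $\xi$ gives boundary loops
$\xi_\infty$ at $p_\infty$ and $\xi_i$ at $p_i$.

Let $t_i\in T_{p,i}$ be the path which moves $*$ to the far left in front of the
other strands. The elements $x_i=t_i\xi_it_i^{-1}$ freely generate $F_p$. We
choose the sign of $\xi$ so that $\xi_\infty$ is their product in the order given
by $p$. The following two structures are defined by the operations of $\cB$
alone; the formulas for them are those of Artin's action on a free group.

\begin{enumerate}
\item[(a)] A morphism $p\to p'$ acts on paths by conjugation with its cables, and
preserves the boundary loops. A change of parentheses preserves every $t_i$. If
$j$ immediately follows $i$ in $p$, one of the two elementary braids that
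interchange them sends $x_it_j$ to the new $t_j$ and preserves the other paths
$t_l$. The new generator $x_j$ is thus $x_ix_jx_i^{-1}$.
\item[(b)] For $r=p\circ_ip'$, cabling gives a homomorphism $F_p\to F_r$, maps
$T_{p,l}\to T_{r,l}$ for $l\neq i$, and maps
$T_{p,i}\times T_{p',j}\to T_{r,j}$ written $(t,t')\mapsto tt'$. These send the
distinguished paths to distinguished paths. The generator $x_i$ goes to the
product of the generators labeled by $p'$.
\end{enumerate}

\begin{defn}\label{D}
Let $\cD(m_1,\ldots,m_n;m)$ be the following groupoid. An object $u$ consists of
an object $p$ of $\cB(n)$ and maps
$$u_i\colon[m_i]\to T_{p,i}\times[m]\qquad(1\leq i\leq n),$$
called its {\bf lists}. A morphism is a morphism of $\cB(n)$ which carries the
lists of its source to those of its target.

The composite $u\circ_iu'$ lies over $p\circ_ip'$ and keeps the lists $u_l$ for
$l\neq i$. An entry $(t',b')$ in a list of $u'$ is replaced by $(tt',b)$, where
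$(t,b)=u_i(b')$. By (a) and (b), this makes $\cD$ a colored operad in groupoids.
Monotone maps give unary operations in which every path is trivial.
\end{defn}

We write the entry $(t,b)$ of $u_i$ as $w\gamma_b$, where $w=t_it^{-1}\in F_p$. In
this notation, composition substitutes the list $u_i$ for the symbols
$\gamma_{b'}$ of $u'$, and substitutes the product of the inner generators for
$x_i$. The elementary braid of (a) replaces $x_j$ by $x_ix_jx_i^{-1}$ as a
generator and multiplies the list $u_j$ on the left by $x_i$.

\subsection*{The action on cochains}
For $\rho$ in $\Hom(F_p,\sG)$ and $\gamma$ in $\sG^{m+1}$, let $u_i(\rho,\gamma)$
be the list obtained by evaluating each $w\gamma_b$ as $\rho(w)\gamma_b$. Use the
$\rho(x_i)$ as coordinates on $\Hom(F_p,\sG)\cong\sG^n$, and put
$\varpi(\rho)=\rho(\xi_\infty)$. For $m_i$-cochains $f_i=\phi_i\,dx$, define
\begin{equation}\label{O}
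O_u(f_1,\ldots,f_n)(\gamma)=
\varpi_*\Bigl(\,\prod_{i=1}^n
\phi_i\bigl(u_i(\rho,\gamma);\rho(x_i)\bigr)\,d\rho(x_i)\Bigr).
\end{equation}

\begin{lemma}\label{action}
The operation $O_u$ respects supports and depends only on the isomorphism class
of $u$. These operations make cochains an algebra over the colored operad
$\pi_0\cD$ of isomorphism classes.
\end{lemma}

\begin{proof}
Conjugating $\rho$ and translating $\gamma$ simultaneously shows that the output
is equivariant. The claim on supports is clear from the definition of $\varpi$.

For invariance it suffices to consider the elementary braid of (a). Hold
$x=\rho(x_i)$ fixed and change the variable $y=\rho(x_j)$ to $xyx^{-1}$. By
equivariance of $f_j$,
$$\phi_j(xu_j;xyx^{-1})\,d(xyx^{-1})=\phi_j(u_j;y)\,dy,$$
and nothing else in~(\ref{O}) changes.

Finally, $O_{u\circ_iu'}=O_u\circ_iO_{u'}$ by the projection formula for
pushforward along the map which multiplies the inner variables.
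\end{proof}

\begin{lemma}\label{Tmap}
There is a morphism of colored operads $\cT\to\pi_0\cD$ which recovers the usual
action of $\cT$ on cochains.
\end{lemma}

\begin{proof}
Following~(\ref{circle}), send $\circ_j$ to the object over $(1\,2)$ with lists
$$u_1=(\gamma_0,\ldots,\gamma_{j-1},x_2\gamma_{j+m'-1},\ldots,x_2\gamma_m),
\qquad u_2=(\gamma_{j-1},\ldots,\gamma_{j+m'-1}).$$
Send the unit, the identity, and the multiplication to the unique objects of arity
zero with colors $0$, $1$, and $2$. The relations involving these three follow by
setting $x_1$ or $x_2$ equal to $1$. It remains to check the two associativity
laws.

When $f''$ is inserted in $f'$ and $f'$ in $f$, the two orders of composition give
the same lists over $((1\,2)\,3)$ and $(1\,(2\,3))$.

Suppose instead that $f'$ is inserted in $f$ to the left of $f''$. One order of
composition gives the ordering $1,2,3$. The list of $f$ consists of three blocks
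of symbols $\gamma_b$, multiplied by $1$, $x_2$, and $x_2x_3$, and the other two
lists contain no words. The other order gives the ordering $1,3,2$, with a
generator $x_3'$ in place of $x_3$. Now the three blocks are multiplied by $1$,
$x_2$, and $x_3'x_2$, and the list of $f''$ is multiplied by $x_2$. These two
objects are related by the elementary braid with $x_3'=x_2x_3x_2^{-1}$.
\end{proof}

\begin{lemma}\label{free}
The objects of $\cD$ have no nontrivial automorphisms.
\end{lemma}

\begin{proof}
An automorphism is a pure braid $\beta$ which fixes at least one path $w_it_i$ for
every $i$. Write $\beta(t_i)=y_it_i$ with $y_i$ in $F_p$. Then
$\beta(x_i)=y_ix_iy_i^{-1}$ and $y_i=\beta(w_i)^{-1}w_i$. Let
$F_p=F^1\supset F^2\supset\cdots$ be the lower central series. If every $y_i$ lies
in $F^s$, then $\beta$ acts trivially on $F_p/F^{s+1}$, and so every $y_i$ lies in
$F^{s+1}$. Free groups are residually nilpotent, so all $y_i=1$. Artin's action is
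faithful, so $\beta=1$.
\end{proof}

Write $C_\bullet$ for the chains on the nerve of a groupoid, and define
$$\cP=\Tot C_\bullet(\cD),\qquad \cQ=\Tot\CC[\pi_0\cD].$$
Both act on $C$, the first through the natural surjection onto the second.

\begin{prop}\label{E2}
The homology operad of $\cP$ is $\cG$, and the morphisms
$$\cP\longrightarrow\cQ\longleftarrow\Tot\CC\cT$$
are quasi-isomorphisms.
\end{prop}

\begin{proof}
Regard $\cB$ as a colored operad which ignores its colors, and map $\cD$ to it by
forgetting the lists. Fix $m$ and a simplex of the nerve of $\cB(n)$. As $m_i$
varies, the lists $u_i$ form the simplicial set of all tuples in the nonempty set
$T_{p,i}\times[m]$, which is contractible. So $\cP\to\Tot C_\bullet(\cB)$ is a
quasi-isomorphism. In the target all cofaces are identities, so its homology
operad is that of $\cB$.

The map $\cP\to\cQ$ is a quasi-isomorphism by Lemma~\ref{free}. The map from
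$\Tot\CC\cT$ induces an endomorphism of $\cG$. This is nonzero on both generators,
because the operads do not depend on $V$ or $G$, and the cup product and bracket
are nonzero on $\HH^\bullet(\CC[x])$. Hence it is an automorphism.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Galois action}\label{galois}

Let $\widehat\cB$ be the profinite completion of $\cB$, and let $\chi$ be the
cyclotomic character. We use two results of Drinfeld and
Ihara~\cite{Drinfeld90,Ihara94}; see~\cite{Horel} for the language of operads.

\begin{enumerate}
\item[(G1)] The group $\Gal(\overline\QQ/\QQ)$ acts on $\widehat\cB$ by
automorphisms of operads which fix objects, and $\sigma(\xi)=\xi^{\chi(\sigma)}$.
\item[(G2)] The induced action on $\widehat{PB}_3$ modulo its center is the
natural action on the geometric fundamental group of
$\mathbb{P}^1\smallsetminus\{0,1,\infty\}$ at a tangential base point.
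\end{enumerate}
The action in (G1) is compatible with erasing strands. Indeed, $\sigma$ changes
the associator by an element of the closed commutator subgroup of $\widehat F_2$,
which becomes trivial when any strand is erased.

We want the Galois group to act on a version of $\cP$ which has the same homology
and still acts on $C$. An intermediate completion does this.

Call a finite dimensional representation of a finitely generated group $\Gamma$
{\bf bounded} if, in some basis, its matrices have entries in the ring of integers
of a finite extension of $\QQ_\ell$. Such a representation extends continuously to
$\widehat\Gamma$. The matrix coefficients of bounded representations form the
coordinate ring of an affine group scheme $\Gamma^{\rm alg}$. There are
homomorphisms $\Gamma\to\widehat\Gamma\to\Gamma^{\rm alg}(\CC)$, and $\Gamma$ is
Zariski dense. This construction commutes with finite products and is functorial
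for continuous homomorphisms of profinite completions. It applies equally to
connected groupoids with finitely many objects. We obtain an operad
$\cB^{\rm alg}$ in groupoid schemes, with a Galois action.

If $\Gamma=F\rtimes Q$ with $F$ finitely generated, and $M$ is a bounded
representation of $\Gamma$, put
\begin{equation}\label{Mplus}
M^+=M\oplus Z^1(F,M).
\end{equation}
Here $Q$ acts diagonally, and $x$ in $F$ acts by $x(v,z)=(xv+z(x),z)$. This is
again a bounded representation of $\Gamma$. Every $1$-cocycle of $F$ with values
in $M$ becomes a coboundary in $M^+$.

The next lemma is a variant of the algebraic goodness studied in~\cite{KPT}.

\begin{lemma}\label{good}
The natural map $H^\bullet(PB_n^{\rm alg},\CC)\to H^\bullet(PB_n,\CC)$ is an
isomorphism.
\end{lemma}

\begin{proof}
Put $\Gamma=PB_n$. We claim that for bounded $M$ and $r>0$, each class in
$H^r(\Gamma,M)$ dies in some bounded representation containing $M$. The
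cohomology of $\Gamma$ commutes with directed unions, so the claim implies that it
vanishes in positive degrees on injective $\Gamma^{\rm alg}$-modules. It is
therefore the derived functor of invariants in that category, as required.

We prove the claim by induction on $n$. Write $\Gamma=F\rtimes Q$ with $F$ free and
$Q=PB_{n-1}$. There is an exact sequence
$$H^r(Q,M^F)\to H^r(\Gamma,M)\to H^{r-1}(Q,H^1(F,M)).$$
After replacing $M$ by $M^+$, we may assume that the class comes from
$H^r(Q,M^F)$. By induction it dies in a bounded representation $M'\supset M^F$ of
$Q$. It then dies in the pushout $(M\oplus M')/M^F$.
\end{proof}

Definition~\ref{D} uses only operad composition, groupoid composition, and fibers
of the maps which erase $*$. We may therefore repeat it with $\cB^{\rm alg}$ in
place of $\cB$. This gives a colored operad $\cD^{\rm alg}$ in affine groupoid
schemes, on which the Galois group acts. The points of $\cD$ are Zariski dense in
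it. To see this, write $PB_{n+1}=F_p\rtimes PB_n$. The splitting gives a retraction
of the scheme $PB_{n+1}^{\rm alg}$ onto the kernel of
$PB_{n+1}^{\rm alg}\to PB_n^{\rm alg}$. It takes $PB_{n+1}$ to $F_p$, so $F_p$ is
dense in that kernel.

Define chains on a simplicial affine scheme by taking the linear dual of the
coordinate ring in each simplicial degree. The shuffle map is defined as usual,
and we put
$$\hP=\Tot C_\bullet(\cD^{\rm alg}).$$

\begin{prop}\label{hatP}
The natural map $\cP\to\hP$ is a quasi-isomorphism. The action of $\cP$ on $C$
extends to an action of $\hP$ which respects supports. A Galois element $\sigma$
acts on $H_r(\hP)$ as the $r$-th power of the $\ell$-adic component of
$\chi(\sigma)$.
\end{prop}

\begin{proof}
The lists are contracted as in Proposition~\ref{E2}, by inserting a fixed entry at
the front. This identifies $H_\bullet(\hP(n))$ with the dual of
$H^\bullet(PB_n^{\rm alg},\CC)$, so the first claim follows from
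Lemma~\ref{good}. The last follows from (G1), since $\cG$ is generated by
$H_0(PB_2)$ and $H_1(PB_2)$.

The component of $\Hom(F_p,\sG)$ over a homomorphism $\bar\rho\colon F_p\to G$ is
the odd vector space $Z^1(F_p,W_{\bar\rho})$. On it, $\rho(w)=(z(w),\bar\rho(w))$.
The sum $M=\bigoplus_{\bar\rho}W_{\bar\rho}$ is a bounded representation of
$F_p\rtimes PB_n$, in which $PB_n$ permutes the summands. The coordinates of $z(w)$
are matrix coefficients of $M^+$. Replacing $W$ by $\CC G$ shows in the same way
that $\bar\rho(w)$ is a regular function of $w$. So $u\mapsto O_u$ extends to a
regular map from the scheme of objects of $\cD^{\rm alg}$ to a finite dimensional
space of operators. It therefore extends linearly to $0$-chains. Let chains of
higher degree act as zero. The identities of Lemma~\ref{action} persist by
density.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
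\section{Frobenius and Gauss sums}\label{frob}

Choose a prime $q\neq\ell$ with $q\equiv1 \pmod N$, and an arithmetic Frobenius
element $\sigma_0$ at a place over $q$. We take $\sigma=\sigma_0^e$, where $e\geq1$
will be made sufficiently divisible, and put $\lambda=q^e$. Then $\chi(\sigma)$ has
$\ell$-adic component $\lambda$ and is congruent to $1$ modulo $N$. So raising to
the power $\chi(\sigma)$ acts on $\sG$ as $P_\lambda$.

For an object $p$ of $\cB(n)$, write $\sigma(t_i)=y_it_i$ with $y_i$ in
$\widehat F_p$. By (G1),
\begin{equation}\label{sigma}
\sigma(x_i)=y_i\,x_i^{\chi(\sigma)}\,y_i^{-1},\qquad
\sigma(\xi_\infty)=\xi_\infty^{\chi(\sigma)}.
\end{equation}
Choose $e$ so that for $p=(1\,2)$, both $y_i$ lie in the kernel of every
homomorphism $\widehat F_p\to G$. This is possible because $\sigma_0$ permutes the
finitely many paths modulo the intersection of those kernels. The same condition
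then holds for all $p$. Indeed, every $p$ is a composite of binary objects, and
$$\sigma(t_it'_j)=y_i\,(t_iy'_jt_i^{-1})\,t_it'_j$$
in the notation of (b).

\subsection*{The Jacobian}
Let $\bg=(g_1,\ldots,g_n)$ be a tuple in $G$, and let $\bar\rho(x_i)=g_i$. By our
choice of $e$ we have $\bar\rho\circ\sigma=\bar\rho$. Cocycles extend continuously
to $\widehat F_p$, so $z\mapsto z\circ\sigma$ is a linear automorphism of
$Z^1(F_p,W_{\bar\rho})$. Denote its determinant by $J_p(\bg)$. For $n=1$ this is
$J(g)=\lambda^{\dim W^g}$. Put
$$\kappa_p(\bg)=J_p(\bg)\big/J(g_1)\cdots J(g_n),$$
and write $\kappa(g,h)$ when $p=(1\,2)$. Let $\mu_\infty$ be the group of roots of
unity.

\begin{lemma}\label{cocycle}
If $r=p\circ_ip'$, then $\kappa_r=\kappa_p\,\kappa_{p'}$, evaluated on the
restrictions of $\bar\rho$. Modulo $\mu_\infty$, the function $\kappa(g,h)$ is a
$2$-cocycle on $G$.
\end{lemma}

\begin{proof}
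Restriction $Z^1(F_r)\to Z^1(F_p)$ is surjective and commutes with $\sigma$.
Through the embedding $x\mapsto t_ixt_i^{-1}$ of $F_{p'}$ in $F_r$, its kernel is
identified with the kernel of the surjection
$Z^1(F_{p'})\to Z^1(\langle\xi_\infty\rangle)$. This identification commutes with
$\sigma$, because $\bar\rho(y_i)=1$ and the cocycles in question vanish on $y_i$.
Hence $J_r=J_pJ_{p'}/J(g)$, where $g$ is the product of the inner entries. The
first claim follows.

In the coordinates $z(x_i)$, a change of parentheses acts on cocycles as the
identity, and an elementary braid acts with determinant $\pm\det g_i$. By
continuity, every morphism of $\widehat\cB$ acts with determinant in $\mu_\infty$.
Let $\alpha\colon p\to p'$ be the associator in arity three. The maps
$\widehat F_p\to\widehat F_{p'}$ given by $\sigma\circ\alpha$ and
$\sigma(\alpha)\circ\sigma$ are equal. So $J_p=J_{p'}$ modulo $\mu_\infty$, and by
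the first claim this is the cocycle identity.
\end{proof}

Kummer theory attaches to each $N$-th root of unity $\zeta$ a character
$\omega_\zeta$ of $\mathbb{F}_q^\times$. It is the trace function of the rank one
sheaf on the multiplicative group with monodromy $\zeta$, and
$\zeta\mapsto\omega_\zeta$ is an injective homomorphism. Fix a nontrivial additive
character $\psi$ of $\mathbb{F}_q$, and form the Gauss sums
$$\tau(\zeta)=-\sum_{t\in\mathbb{F}_q^\times}\omega_\zeta(t)\psi(t).$$
We need three classical facts; see~\cite{Deligne} and~\cite[Ch.~6]{Washington}.

\begin{enumerate}
\item[(S1)] We have $\tau(1)=1$, and $\tau(\zeta)\tau(\zeta^{-1})=\pm q$ for
$\zeta\neq1$.
\item[(S2)] Suppose none of $\zeta_1,\zeta_2,\zeta_1\zeta_2$ is $1$. The rank one
sheaf on $\mathbb{P}^1\smallsetminus\{0,1,\infty\}$ with monodromies $\zeta_1$ and
$\zeta_2$ at two of the punctures has one dimensional $H^1$. Up to a root of unity,
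geometric Frobenius acts on it as the Jacobi sum
$\tau(\zeta_1)\tau(\zeta_2)/\tau(\zeta_1\zeta_2)$.
\item[(S3)] (Stickelberger.) For each $a$ prime to $N$ there is a valuation $v$ of
$\overline\QQ$ with $v(q)=1$ such that, for all $\zeta$, the number
$v(\tau(\zeta))$ is the $r$ in $[0,1)$ with $\zeta^a=e^{2\pi ir}$.
\end{enumerate}
Define a class function on $G$ by
$$\epsilon(g)=\prod_\zeta\tau(\zeta)^e,$$
where $\zeta$ runs over the eigenvalues of $g$ on $W$, with multiplicity.

\begin{prop}\label{gauss}
If $e$ is sufficiently divisible, then for all $p$ and $\bg$,
$$\kappa_p(\bg)=\epsilon(g_1)\cdots\epsilon(g_n)\big/\epsilon(g),
\qquad\text{where }g=\bar\rho(\xi_\infty).$$
\end{prop}

\begin{proof}
By Lemma~\ref{cocycle} it suffices to treat $p=(1\,2)$. Replacing $\sigma$ by a
power raises both sides to that power, so it is enough to work modulo
$\mu_\infty$.

First suppose that $g_1,g_2$ lie in a cyclic subgroup. Both sides are
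multiplicative in $W$, so we may assume that $W$ is a line on which $g_i$ acts by
$\zeta_i$. Since $\sigma$ fixes coboundaries, $J_p$ is its determinant on
$H^1(F_p,W)$. If $\zeta_1=\zeta_2=1$, then $J_p=\lambda^2$. If exactly one of
$\zeta_1,\zeta_2,\zeta_1\zeta_2$ is $1$, then $H^1$ restricts isomorphically to the
corresponding boundary loop, and $J_p=\lambda$. In these cases the formula follows
from (S1). In the remaining case, note that $F_p$ maps isomorphically onto $PB_3$
modulo its center, and the three boundary loops generate the inertia groups. By
(G2), the map $z\mapsto z\circ\sigma$ is the $e$-th power of geometric Frobenius,
and the formula is (S2).

In general, the ratio of the two sides is a $2$-cocycle on $G$ with values in the
uniquely divisible group $\CC^\times/\mu_\infty$. It is therefore the coboundary of
a function $\eta$. By the cyclic case, $\eta$ is a homomorphism on every cyclic
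subgroup. Its target has no torsion, so $\eta$ is trivial.
\end{proof}

\subsection*{Frobenius on cochains}
Fix such an $e$. Regard $\epsilon$ as a locally constant function on $\sG$. Define
an automorphism of the complex $C$, acting on the values of cochains, by
$$\Psi=\epsilon^{-1}P_\lambda^*.$$

\begin{thm}\label{Psi}
For every $o$ in $\hP(n)$ and all cochains $f_i$,
$$\Psi\bigl(o(f_1,\ldots,f_n)\bigr)=\sigma(o)(\Psi f_1,\ldots,\Psi f_n).$$
The map $\Psi$ acts on $\HH^d_{[g]}(A)$ as a scalar $\theta(d,g)$ in
$\overline\QQ$. For each $a$ prime to $N$, there is a valuation $v$ such that
$v(\lambda)=1$ and, for all $d$ and $g$,
$$v(\theta(d,g))=\age(g^a)-d .$$
\end{thm}

\begin{proof}
By density it suffices to prove the first statement for $o=O_u$ with $u$ in $\cD$.
Let $S$ be the automorphism $\rho\mapsto\rho\circ\sigma$ of $\Hom(F_p,\sG)$. It
preserves the component of each $\bg$ and is linear there, with determinant
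$J_p(\bg)$. By~(\ref{sigma}),
$$\varpi\circ S=P_\lambda\circ\varpi,\qquad
(S\rho)(x_i)=\rho(y_i)\,P_\lambda(\rho(x_i))\,\rho(y_i)^{-1}.$$
For a path $t$ we have $\sigma(t_it^{-1})=y_i\,t_i\,\sigma(t)^{-1}$, and so
$$u_i(S\rho,\gamma)=\rho(y_i)\cdot(\sigma u)_i(\rho,\gamma).$$
Each $\rho(y_i)$ lies in the identity component of $\sG$. Hence~(\ref{invariance})
gives
$$\phi_i\bigl(u_i(S\rho,\gamma);(S\rho)(x_i)\bigr)
=\phi_i\bigl((\sigma u)_i(\rho,\gamma);P_\lambda(\rho(x_i))\bigr).$$
By~(\ref{berezin}), $S^*$ divides the measure in~(\ref{O}) by $J_p(\bg)$, while
$P_\lambda^*$ divides $dx$ by $J(g_i)$ on the component of $g_i$. Thus, on the
component of $\bg$, the map $S^*$ takes the integrand of $O_u(f_1,\ldots,f_n)$ to
$\kappa_p(\bg)^{-1}$ times the integrand of
$O_{\sigma u}(P_\lambda^*f_1,\ldots,P_\lambda^*f_n)$. Now
$P_\lambda^*\varpi_*=\varpi_*S^*$, and
$\epsilon(g)^{-1}\kappa_p(\bg)^{-1}=\prod\epsilon(g_i)^{-1}$ by
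Proposition~\ref{gauss}. This proves the first statement.

Lemma~\ref{power} gives $\theta(d,g)=\lambda^{c_g-d}\epsilon(g)^{-1}$. Take the
valuation of (S3), divided by $e$. The eigenvalues of $g$ on $W$ are the inverses
of those on $V$, so $v(\epsilon(g))=\age(g^{-a})$. Finally,
$c_g-\age(g^{-a})=\age(g^a)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higher brackets}\label{higher}

We now turn the automorphism $\Psi$ into a grading.

\begin{defn}
An operation on $\HH^\bullet(A)$ with $k$ inputs satisfies the {\bf age rule} if it
respects supports and has the following property. Whenever inputs supported on
$[g_1],\ldots,[g_k]$ give an output with a nonzero component on $[g]$, we have
\begin{equation}\label{rule}
\age(g^a)=\age(g_1^a)+\cdots+\age(g_k^a)-(k-2)\qquad
\text{for all $a$ prime to $N$.}
\end{equation}
\end{defn}

Adding the cases $a=1$ and $a=-1$ gives
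\begin{equation}\label{codim}
c_g=c_{g_1}+\cdots+c_{g_k}-2(k-2).
\end{equation}

Let $\cM$ be $\cL$ or $\cG$. Let $s$ be the automorphism of $\cM^c$ and of
$\cM_\infty$ which multiplies elements of weight $w$ by $\lambda^w$.

\begin{prop}\label{grading}
Let $\nu\colon\cM_\infty\to\hP$ be a morphism such that $\sigma\nu$ is homotopic to
$\nu s$. Then the resulting $\cM_\infty$-algebra $C$ has a minimal model in which
all generating operations satisfy the age rule.
\end{prop}

\begin{proof}
By Theorem~\ref{Psi}, $\Psi$ is a strict isomorphism $(C,\nu)\to(C,\sigma\nu)$.
Composing it with the $\infty$-isomorphism given by the homotopy, we obtain an
$\infty$-isomorphism $(C,\nu)\to(C,\nu s)$ with linear term $\Psi$. Transfer
everything to $H=\HH^\bullet(A)$, using a contraction which preserves supports. All
the multilinear maps so obtained respect supports, and so will those constructed
below.

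Let $Q$ be the coderivation of $\cM^c(H)$ transferred from $\nu$. The one
transferred from $\nu s$ is $s^{-1}Qs$. Composing the transferred
$\infty$-isomorphism with $s$, we get an $s$-semilinear automorphism $\Phi$ of the
coalgebra $\cM^c(H)$ which commutes with $Q$. It is determined by its components
$\Phi_k$ from tensors of length $k$ to $H$. The first component is the operator
$\theta$ of Theorem~\ref{Psi}. The part of $\Phi$ which preserves length is the
operator $\Theta$ equal to $s\ot\theta^{\ot k}$ on tensors of length $k$. It is
diagonalizable, with finitely many eigenvalues in each length.

We change coordinates so that $\Phi$ commutes with $\Theta$. Suppose that
$\Phi_j\Theta=\theta\Phi_j$ for $j<k$. Conjugate $\Phi$ and $Q$ by a coalgebra
automorphism whose only components are the identity and a map $h$ in length $k$.
This leaves the lower components of $\Phi$ alone and adds $h\Theta-\theta h$ to
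$\Phi_k$. Decompose $\Phi_k$ according to the eigenvalues on its source and target.
A suitable $h$ cancels every part on which these two eigenvalues differ. Thus we
may assume that $\Phi_k\Theta=\theta\Phi_k$. Repeating this for $k=2,3,\ldots$
gives the desired coordinates.

Now $\Theta^{-1}\Phi-1$ commutes with $\Theta$ and lowers length, so it is locally
nilpotent. The eigenspaces of $\Theta$ are therefore the generalized eigenspaces of
$\Phi$, and $Q$ preserves them.

Consider a generator of arity $k$ and weight $w$. Suppose that it takes inputs in
$\HH^{d_i}_{[g_i]}(A)$ to an element with a nonzero component in $\HH^d_{[g]}(A)$.
We have shown that $\theta(d,g)=\lambda^w\prod_i\theta(d_i,g_i)$. Applying the
valuation of Theorem~\ref{Psi} gives
$$\age(g^a)-d=w+\sum_i\bigl(\age(g_i^a)-d_i\bigr).$$
The generator has degree $k-2+w$, so $d=\sum d_i-(k-2+w)$. Adding these two
equations gives~(\ref{rule}).
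\end{proof}

\begin{lemma}\label{unique}
Two morphisms $\cL_\infty\to\hP$ which send $b_2$ to the same homology class are
homotopic.
\end{lemma}

\begin{proof}
Construct the homotopy one generator at a time. The obstruction to extending it
over $b_k$ lies in $H_{2k-3}(\hP(k))=H_{2k-3}(PB_k,\CC)$. The group $PB_k$ has
cohomological dimension $k-1$, so this is zero for $k\geq3$.
\end{proof}

\begin{thm}\label{main}
The differential graded Lie algebra of Hochschild cochains of $S(V)\#G$ has a
minimal model $(b_k)_{k\geq2}$ on $\HH^\bullet(S(V)\#G)$ in which $b_2$ is the
Gerstenhaber bracket and every $b_k$ satisfies the age rule.
\end{thm}

\begin{proof}
By Lemma~\ref{koszul} we may work with $C$. By Lemma~\ref{Tmap}, its Lie structure
is given by the composite
$$\cL_\infty\to\cL\to\Tot\CC\cT\to\cQ.$$
Since $\cL_\infty$ is cofibrant and $\cP\to\cQ$ is a surjective quasi-isomorphism,
this composite lifts to $\cP$. Let $\nu\colon\cL_\infty\to\hP$ be the resulting
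morphism. It induces the usual Lie structure on $C$. By Proposition~\ref{hatP},
both $\sigma\nu$ and $\nu s$ send $b_2$ to the class of $\lambda\nu(b_2)$. They are
homotopic by Lemma~\ref{unique}, and Proposition~\ref{grading} applies. The changes
of coordinates in its proof do not alter $b_2$.
\end{proof}

\begin{thm}\label{mainG}
There is a quasi-isomorphism $\cG_\infty\to\Tot\CC\cT$ such that the resulting
homotopy Gerstenhaber algebra $C^\bullet(S(V)\#G)$ has a minimal model in which
every generating operation satisfies the age rule. The underlying
$L_\infty$-algebra of this model is a minimal model of the Hochschild Lie algebra.
\end{thm}

\begin{proof}
The little discs operad is formal~\cite{Tamarkin2,Motives}. By
Propositions~\ref{E2} and~\ref{hatP}, there is thus a quasi-isomorphism
$\nu\colon\cG_\infty\to\hP$ which is the identity on homology. We adjust it as
in~\cite{Petersen}.

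Choose an endomorphism $\eta$ of $\cG_\infty$ with $\sigma\nu$ homotopic to
$\nu\eta$. Then $\eta$ agrees with $s$ on homology, and so on the binary
generators. The differential $\partial$ of $\cG_\infty$ is quadratic, and it is
injective on the generators of each higher arity. By induction, $\eta$ agrees with
$s$ on all generators modulo decomposable elements.

In arity $k$ and degree $r$, a composite of $j$ generators has weight $r-k+1+j$.
So $\eta$ is triangular for the filtration by $j$, and its diagonal blocks are
distinct powers of $\lambda$. We may therefore correct each generator by
decomposable elements to make it an eigenvector. This defines an automorphism $h$
of the underlying graded operad with $\eta h=hs$. The derivation
$h^{-1}\partial h$ commutes with $s$, so it preserves weight and raises $j$ by
exactly one. Hence it equals $\partial$. Replacing $\nu$ by $\nu h$, we may assume
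that $\sigma\nu$ is homotopic to $\nu s$.

Apply Proposition~\ref{grading}. The quasi-isomorphisms
$\hP\leftarrow\cP\to\cQ\leftarrow\Tot\CC\cT$ are compatible with the actions on
$C$. Since $\cG_\infty$ is cofibrant, $\nu$ can be transported along them up to
homotopy. Lemma~\ref{koszul} then carries the result to $A$. The last statement
follows from Lemma~\ref{unique}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformations}\label{defs}

Fix a minimal model as in Theorem~\ref{main}, and let $K$ be the kernel of the
action of $G$ on $V$. We use the standard dictionary of~\cite{Kontsevich}.
Equivalence classes of formal deformations of $A$ over $\CC[[\hbar]]$ correspond to
gauge classes of solutions $\mu\in\hbar\HH^2(A)[[\hbar]]$ of the Maurer--Cartan
equation
$$\sum_{k\geq2}\frac1{k!}\,b_k(\mu,\ldots,\mu)=0.$$
The Hochschild cohomology of a deformation, defined with $\hbar$-adically complete
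cochains, is computed by twisting the minimal model by $\mu$.

By~(\ref{HKR}) we can write $\mu=\pi+\beta$. Here $\pi$ is supported on $K$, and is
an invariant bivector field if $K$ is trivial, while $\beta$ is supported on
elements with $c_g=2$. Define
$$d_\beta x=\sum_{j\geq1}\frac1{j!}\,b_{j+1}(\beta,\ldots,\beta,x),\qquad
[x,y]_\beta=\sum_{j\geq0}\frac1{j!}\,b_{j+2}(\beta,\ldots,\beta,x,y).$$

\begin{thm}\label{MC}
The Maurer--Cartan equation for $\pi+\beta$ is equivalent to the pair of equations
$$d_\beta\pi=0\qquad\text{and}\qquad[\pi,\pi]_\beta=0.$$
The rule $\pi+\beta\mapsto t\pi+\beta$ defines an action of the multiplicative
monoid of all $t$ in $\CC[[\hbar]]$ on the set of equivalence classes of formal
deformations of $S(V)\#G$.
\end{thm}

\begin{proof}
Consider a bracket with $i$ inputs equal to $\pi$ and $j$ inputs equal to $\beta$.
By~(\ref{codim}), it is supported on elements with
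$$c_g=2j-2(i+j-2)=4-2i.$$
So it vanishes for $i\geq3$. It also vanishes for $i=0$, because $\HH^3_{[g]}(A)=0$
when $c_g=4$. The terms with $i=1$ and $i=2$ have disjoint supports, which gives
the two equations. Both are homogeneous in $\pi$.

Every $x$ in $\HH^1(A)$ is supported on $K$. The same count shows that, up to
signs, the infinitesimal gauge transformation by $x$ changes $\beta$ by $d_\beta x$
and $\pi$ by $[\pi,x]_\beta$. The first is independent of $\pi$ and the second is
linear in $\pi$. Hence rescaling $\pi$ commutes with gauge transformations.
\end{proof}

The case $k=2$, $i=0$ of this proof is the vanishing theorem of~\cite{SW}. At the
other extreme, classes supported on $K$ act on all of cohomology with no higher
corrections.

\begin{cor}
If $k\geq3$, then $b_k$ vanishes whenever all inputs but at most one are supported
on $K$. Consequently, let $\pi\in\HH^2(A)$ be supported on $K$ with $[\pi,\pi]=0$.
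Then $\pi$ lifts to a formal deformation whose Hochschild cohomology is the
cohomology of the complex
$$\bigl(\HH^\bullet(A)[[\hbar]],\ \hbar[\pi,-]\bigr).$$
\end{cor}

\begin{proof}
If the remaining input is supported on $[g]$, then the output is supported on
$[g]K$. All elements of this set have the same age as $g$, so~(\ref{rule}) forces
$k=2$. Now take $\mu=\hbar\pi$.
\end{proof}

For Lie--Poisson structures, a description of this kind appears in~\cite{HOT}. We
close with an example showing that the brackets allowed by the age rule cannot all
be removed, so that Theorem~\ref{main} cannot be replaced by formality in the
literal sense.

\begin{example}\label{ex}
Let $G=\{1,g\}$ act on $V=\CC x\oplus\CC y$ with $g=-1$. Let $B$ be the formal
deformation of $A$ with relation $xy-yx=\hbar g$. Its center $Z$ is topologically
generated by $u=x^2$, $v=y^2$, and $w=(xy+yx)/2$, and $w^2-uv=\hbar^2/4$. The Lie
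algebra $\mathfrak{sl}_2$ acts on $B$ by derivations, and any central multiple of a
derivation is a derivation. So the submodule $[\HH^1(B),Z]$ of $Z$ contains the
ideal $(u,v,w)$, and the quotient of $Z$ by it is killed by $\hbar^2$.

Suppose some minimal model had $b_k=0$ for all $k\geq3$. Then the graded Lie
algebra $\HH^\bullet(B)$ would be the cohomology of $\HH^\bullet(A)[[\hbar]]$ with
respect to $[\mu,-]$ for some $\mu$. Thus $Z$ would be identified with a submodule
of $S(V)^G[[\hbar]]$ containing $1$. Every $G$-invariant vector field vanishes at
the origin, so evaluation at the origin would map $Z/[\HH^1(B),Z]$ onto
$\CC[[\hbar]]$. This is a contradiction.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
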